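# Statistical optimization for passive scalar transport: the range of equivalence of maximum entropy production and maximum Kolmogorov–Sinai entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when maximum entropy production and maximum Kolmogorov–Sinai entropy select the same drift in the open Zero Range Process. For constant jump rates, Mihelich, Faranda, Dubrulle and Paillard found that the selected drifts $f_{EP}$ and $f_{KS}$ agree to first order in the disequilibrium $s$ when the resolution $N$ is large. For general jump rates, we prove a formula for $f_{KS}$ with relative error $O(N^{-1/2})$, uniformly in $s$ and hence also far from equilibrium. It involves a universal function built from the Langevin function. As $N\to\infty$, it follows that $f_{KS}/f_{EP}\to1$ if and only if $Ns\to0$, and that $f_{KS}$ decays like $N^{-1/2}$ at fixed $s$. We then show that the resolution of best agreement generically grows like $s^{-2/3}$ near equilibrium, and that the sign of one explicit constant decides whether the two drifts cross. In the original model they do not. For small $s$, $f_{KS}<f_{EP}$ at every resolution and the smallest gap is of order $s^{5/3}$, which rules out the second-order coincidence proposed earlier.

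## I. Introduction

Reduced models of geophysical transport contain parameters that stand for unresolved motions, and a variational principle can fix them without tuning. The best known is maximum entropy production (MEP), used by Paltridge (1975) in a box model of climate and reviewed by Martyushev and Seleznev (2006). Another is maximum Kolmogorov–Sinai entropy (MKS), which selects the dynamics with the most random trajectories (Burda et al., 2009; Monthus, 2011).

Mihelich et al. (2014) observed numerically that the two principles make close predictions for an exclusion process. The analytical comparison is due to Mihelich et al. (2015a), hereafter M15. For the Zero Range Process with constant rates, they found that both maxima have the same slope at equilibrium when the number $N$ of boxes is large. They also noted that the maxima separate as $N\to\infty$ at fixed forcing, and proposed an optimal resolution at which they agree to second order. Later work related MKS to mixing times (Mihelich et al., 2015b). To our knowledge, the comparison with MEP has not been taken further.

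A Taylor expansion at fixed $N$ cannot locate the domain of agreement, because the limits of weak forcing and fine resolution do not commute. Our aim is to obtain estimates that are uniform in both parameters and valid for general interactions. The model and the two functionals are those of M15, and the stationary state is due to Levine et al. (2005).

## II. Passive scalar transport and the Zero Range Process

There are $N\ge2$ boxes on a line. A box with $n$ particles sends one to the right at rate $pw_n$ and to the left at rate $qw_n$, where $p+q=1$. Box $1$ receives particles from a reservoir at rate $\alpha$ and returns them at rate $\gamma w_n$. For box $N$ these rates are $\delta$ and $\beta w_n$. We take $w_0=0$. For $n\ge1$, $w_n$ is bounded away from zero and grows at most polynomially. The parameter to be selected is the drift $f=p-q$.

Let $\langle\cdot\rangle_z$ be the average for the one-box law proportional to $z^n/(w_1\cdots w_n)$, and let $z_c$ be the radius of convergence of its normalization. Then $\langle w_n\rangle_z=z$, and the density $\rho(z)=\langle n\rangle_z$ satisfies $\rho'>0$. Levine et al. (2005) showed that the stationary state is the product of these laws, with fugacities $z_k$ and current $c$ determined by

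$$pz_k-qz_{k+1}=\alpha-\gamma z_1=\beta z_N-\delta=c, \tag{1}$$

provided all $z_k<z_c$. Maxima are always global maxima over the $f\in[-1,1]$ with this property. Our statements hold for every maximizer, so uniqueness is not assumed. Equation (1) discretizes the stationary advection–diffusion equation with velocity $f$ and diffusivity $1/(2N)$.

The reservoir fugacities are $a=\alpha/\gamma$ and $b=\delta/\beta$, and the disequilibrium is $s=a-b$. With $\ell=\log2$, define the functions

$$\Psi(z)=\langle w_n\log w_n\rangle_z,\qquad A(z)=\ell z-\Psi(z),$$

which are analytic on $[0,z_c)$. We fix $w$ and positive constants $z_-<z_+<z_c$, $\gamma_-$ and $C_0$, and assume:

- **(H1)** $z_-\le b<a\le z_+$, $\ \gamma_-\le\beta,\gamma\le1$, and $|\beta-\gamma|\le C_0s$.
- **(H2)** $A'>0$ on $[0,z_+]$.

Implied constants depend only on these fixed data, never on $N$ or $s$. We write $x\asymp y$ when $x/y$ lies between two positive constants.

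The last condition in (H1) only restricts how equilibrium is approached. A change of time unit multiplies $w,\alpha,\delta$ and the fugacities by some $\tau$, and adds $\log(1/\tau)$ to $A'$. Hence (H2) holds for any $w$ once the time unit is small enough.

The model of M15 is

$$w_n=1,\qquad \gamma=1-\alpha,\qquad\beta=1-\delta,\qquad \bar s=\alpha-\delta=\beta\gamma s. \tag{2}$$

It has $A(z)=\ell z$ and $z_c=1$, so we take $0<\delta<\alpha<1/2$. Both hypotheses then hold.

## III. Notation and preliminary results

Write $M=N-1$, $f=\tanh t$ and $u=Mt$. A dot denotes $d/dt$. Set

$$g=\frac{\beta\gamma}{\beta+\gamma},\quad \varepsilon=\frac{\beta-\gamma}{\beta+\gamma},\quad z_0=\frac{\alpha+\delta}{\beta+\gamma},\quad f_0=\frac{gs}{z_0},\quad \mu=\frac{\varepsilon}{f_0},\quad\lambda=Mf_0 .$$

Then $f_0\asymp s$, $f_0<1$, $\mu=O(1)$ and $2g/\gamma=1+\varepsilon$.

Let $D=z_1-z_N$. The boundary equations in (1) give

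$$D=s-\frac cg,\qquad z_1=a-\frac c\gamma=z_0+\frac{gD}\gamma,\qquad z_N=b+\frac c\beta=z_0-\frac{gD}\beta. \tag{3}$$

The differences $z_k-z_{k+1}$ are geometric with ratio $p/q=e^{2t}$, so

$$z_k=z_1-D\varphi_k=z_0+\frac D2(\varepsilon+1-2\varphi_k),\qquad \varphi_k=\frac{e^{2t(k-1)}-1}{e^{2u}-1}. \tag{4}$$

Here $\varphi_k$ is the share of the first $k-1$ terms in a geometric sum of $M$ terms, so $0\le\varphi_k\le1$ and $\dot\varphi_k\le0$. Evaluating (1) at $k=1$ gives

$$c=fz_1+DJ,\qquad J=\frac f{e^{2u}-1}, \tag{5}$$

or equivalently

$$D=\frac{z_0(f_0-f)}Q,\qquad Q=g+\frac f2(\varepsilon+\coth u)\in[g,2]. \tag{6}$$

Thus $f_0$ is the drift at which the profile is flat. We write $\Gamma=g+1/(2M)$ for the value of $Q$ at $f=0$.

The current is strictly increasing in $f$. Indeed, differentiating (1) gives $q\dot z_{k+1}>p\dot z_k-\dot c$. If $\dot c\le0$, then $\dot z_1\ge0$, hence $\dot z_N>0$, which contradicts $\beta\dot z_N=\dot c$.

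Let $\sum'$ be the sum over $1\le k\le N$ with weight $1/2$ at both ends, and let $L(u)=\coth u-1/u$ be the Langevin function. Summing the geometric series gives

$$B:=\sum\nolimits'(1-2\varphi_k)=M\coth u-\coth t=ML(u)-L(t). \tag{7}$$

Our results are expressed through

$$\Lambda(u)=u+\frac{L(u)}{L'(u)}=\frac{u^2(\sinh u\cosh u-u)}{\sinh^2u-u^2},\qquad \Phi(x)=\frac{2\Lambda^{-1}(x)}x. \tag{8}$$

Write $\sinh^2u-u^2=\sum_{n\ge2}d_nu^{2n}$, with all $d_n>0$. Then $\Lambda(u)/u=\sum nd_nu^{2n}/\sum d_nu^{2n}$, which increases strictly from $2$ to $\infty$ on $u>0$. So $\Phi$ decreases strictly from $1$ to $0$. Moreover, a relative error in $x$ causes a relative error of at most the same order in $\Lambda^{-1}(x)$ and in $\Phi(x)$. Expanding (8),

$$\Phi(x)=1-\frac{x^2}{60}+O(x^4)\quad(x\to0),\qquad \Phi(x)\sim\frac2{\sqrt x}\quad(x\to\infty).$$

For $u>0$ we shall also use

$$L\asymp\frac u{1+u},\qquad 1-L\asymp\frac1{1+u},\qquad L'\asymp\frac1{(1+u)^2},\qquad\Lambda\asymp u(1+u). \tag{9}$$

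### A. Entropy production

As in M15, the entropy production is the flux times the macroscopic force:

$$\sigma=c\,[G(z_1)-G(z_N)],\qquad G=\log\rho .$$

We use only that $G$ is smooth with $G'>0$, so the results also hold for the chemical potential $G=\log z$.

By (3), $\sigma$ is a function of $c$ alone, independent of $N$ and positive exactly for $0<c<gs$. Let $c_*$ maximize it on this interval, and put $f_\infty=\gamma c_*/(\alpha-c_*)$.

**Lemma.** *We have $f_\infty\asymp s$ and $f_\infty=\frac12f_0[1+O(s)]$. For large $M$ and all $s$,*

$$f_{EP}=f_\infty[1+O(1/M)]. \tag{10}$$

*For small $s$ and all $M\ge1$,*

$$f_{EP}=f_0\,[e_M+O(\lambda^2/M)],\qquad e_M=\frac12-\frac1{4gM}. \tag{11}$$

*Proof.* On $(0,gs)$ we have $\sigma\asymp c(gs-c)$, so $c_*\asymp s$.

Write $\sigma=g(s-D)X(D)$ with $X=G(z_1)-G(z_N)$. Since $X(0)=0$ and $X''(0)=\varepsilon G''(z_0)=O(s)$, we have $X=G'(z_0)D+O(s^3)$ and $X'=G'(z_0)+O(s^2)$ on $[0,s]$. The condition $(s-D)X'=X$ then gives $D=s/2+O(s^3)$ at the maximum. This proves the claims on $f_\infty$.

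For $f\ge0$ we have $0\le J\le1/(2M)$. For large $M$, therefore, $c(0)<c_*<gs=c(f_0)$. So $c_*$ is attained at some $f\in(0,f_0)$, and (5) gives (10).

For small $s$, (6) shows that the optimal $D$ is attained at $f=O(s)$, where $Q=\Gamma+O(\lambda^2/M)$. Then $f=f_0-DQ/z_0$ gives (11). ∎

### B. Kolmogorov–Sinai entropy

The entropy of a continuous-time process requires a convention (see Lecomte et al., 2007). We keep that of M15:

$$h=-\sum_i\pi_i\sum_{j\ne i}r_{ij}\log r_{ij},$$

where $\pi$ is the stationary law and the $r_{ij}$ are the transition rates. Let $H=-p\log p-q\log q$. Part 1 of the Appendix shows that

$$h=h_0+\sum\nolimits'[A(z_k)-A(z_0)]+(H-\ell)\sum\nolimits'z_k+E, \tag{12}$$

where $h_0=MA(z_0)+O(1)$ is independent of $f$, and

$$\begin{aligned}E={}&\frac D2(q\log q-p\log p)+gD\log\frac\beta\gamma-\frac f2[\Psi(z_1)-\Psi(z_N)]\\&-\gamma[\Psi(z_1)-\Psi(z_0)]-\beta[\Psi(z_N)-\Psi(z_0)].\end{aligned} \tag{13}$$

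## IV. Results

To leading order, the rates and the reservoirs affect the MKS drift through a single number,

$$f_1=\frac{\gamma}{2aA'(a)}\int_b^a\frac{A(a)-A(z)}{a-z}\,dz. \tag{14}$$

It satisfies $f_1\asymp s$ and $f_1=f_0[1+O(s)]$. For constant rates, $f_1=\gamma s/(2a)$.

**Theorem 1.** *Assume (H1) and (H2). There is $N_0$, independent of $s$, such that for $N\ge N_0$ the maximum of $h$ is attained, and*

$$f_{KS}=\frac{f_1}2\,\Phi(Mf_1)\left[1+O\!\left(\frac1M+\sqrt{\frac sM}\right)\right]. \tag{15}$$

*Consequently:*

1. *Uniformly in $\lambda$, $\ f_{KS}/f_{EP}=\Phi(\lambda)[1+O(s+1/M)]$.*
2. *For fixed reservoirs, $f_{KS}\sim\sqrt{f_1/N}$ as $N\to\infty$.*
3. *Along any sequence of systems with $N\to\infty$, $\ f_{KS}/f_{EP}\to1$ if and only if $Ns\to0$.*

In the model (2), $f_0=\bar s/(\alpha+\delta)$. The common slope $1/(4\alpha)$ found in M15 therefore corresponds to the single value $\Phi(0)=1$.

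We first prove this theorem. We then refine it for small $\lambda$ and deduce the optimal resolution.

### A. Proof of the crossover law

Let $t_0>0$ be a small constant, fixed in Step 2, and let $M\ge1/t_0$.

**Step 1: the derivative of $h$.** For $0\le t\le t_0$ put

$$\eta=\frac{1+u}M=t+\frac1M,\qquad\omega=t+\frac{|s|}{1+u},\qquad P=\frac{aA'(a)}\gamma .$$

We write $|s|$ because this step does not use the sign of $s$. Note that $|s|/M=O(\omega)$.

Let $\bar A$ be the average of the $A'(z_k)$ with the nonnegative weights $-\dot\varphi_k$. We claim that

$$\frac{\dot h}M=L'(u)\left[\frac{Ms}2\bar A-P\Lambda(u)\right]+O(\omega). \tag{16}$$

From its definition, $J=O(e^{-u}/M)$ and $\dot J=O(e^{-u})$. Equations (3) and (5) give

$$\Big(1+\frac f\gamma+\frac Jg\Big)c=fa+sJ,\qquad\Big(1+\frac f\gamma+\frac Jg\Big)\dot c=(1-f^2)z_1+D\dot J. \tag{17}$$

Hence $c=O(t+|s|/M)$, $D=O(|s|+t)$, and

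$$Mc=au+O(u\eta+|s|e^{-u}),\qquad\dot c=a+O(\eta+\omega). \tag{18}$$

All $z_k$ lie within $O(t_0)$ of $[z_-,z_+]$. Thus $\bar A\asymp1$ by (H2), and $\bar A=A'(a)+O(|s|+t)$.

The term $(H-\ell)\sum'z_k$ in (12) has derivative $O(Mt)$. The last two terms of (13) have total derivative $-g\dot D[\Psi'(z_1)-\Psi'(z_N)]=O(|D|)$, and the other terms of (13) have derivative $O(|s|+t)$. Differentiating (4), we therefore obtain

$$\frac{\dot h}M=\frac{D\bar A\dot B}{2M}-\frac{\dot c}{2g}Y+O(\omega),\qquad Y=\frac1M\sum\nolimits'A'(z_k)(\varepsilon+1-2\varphi_k). \tag{19}$$

In the first term, use $\dot B=M^2L'(u)-L'(t)$, $D=s-c/g$ and (18). Since $u\eta L'(u)=O(t)$, this term equals

$$\frac{Ms}2\bar AL'(u)-\frac{a\bar A}{2g}\,uL'(u)+O(\omega).$$

Here $a\bar A/(2g)=P+O(|s|+t)$ and $uL'(u)=O(1/(1+u))$. So $a\bar A/(2g)$ can be replaced by $P$.

For the second term, (7) and (9) give $\frac1M\sum'\varphi_k=O(1/(1+u))$. As $z_k=a-c/\gamma-D\varphi_k$, replacing each $A'(z_k)$ by $A'(a)$ changes $Y$ by $O(\omega)$. Also $\varepsilon(1-L(u))=O(\omega)$. Thus

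$$Y=A'(a)(\varepsilon+B/M)+O(\omega)=(1+\varepsilon)A'(a)L(u)+O(\omega).$$

By (18), $\eta L(u)=O(t)$ and $(1+\varepsilon)/(2g)=1/\gamma$, the second term of (19) is $-PL(u)+O(\omega)$. Since $L+uL'=L'\Lambda$, this proves (16).

**Step 2: the critical points.** By (9), $\omega/L'(u)\asymp\eta\,[M|s|+\Lambda(u)]$. So (16) reads

$$\frac{\dot h}{ML'(u)}=\frac{Ms}2\bar A\,[1+O(\eta)]-P\Lambda(u)[1+O(\eta)]. \tag{20}$$

Choose $t_0$ so that both $O(\eta)$ terms are smaller than $1/2$ in modulus.

Reflecting the chain preserves $h$ and reverses the signs of $s$ and $t$. For the reflected chain, the right side of (20) is negative. The original $h$ therefore has no critical point in $[-t_0,0]$.

At a critical point in $(0,t_0]$, (20) gives $u(1+u)\asymp Ms$. Hence $\omega=O(t)$ and $t=O(\sqrt{s/M})$. Part 2 of the Appendix shows that

$$\bar A=\frac1s\int_b^a\frac{A(a)-A(z)}{a-z}\,dz+O(\omega). \tag{21}$$

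Substituting in (20) gives $\Lambda(u)=Mf_1[1+O(\eta)]$. Inverting $\Lambda$ and using $f=t[1+O(t^2)]$, we find that every critical point with $|t|\le t_0$ satisfies (15).

**Step 3: large drifts are not optimal.** In this step, $o(1)$ refers to $M\to\infty$ and is uniform in the other parameters. At $t=M^{-1/2}$, the estimates of Step 1 give $h/M=A(a)+o(1)$.

For $t\ge t_0$, including $f=1$, (17) gives $z_1=\gamma a/(\gamma+f)+o(1)$. Moreover $D=O(1)$ and $\varphi_k\le e^{-2t_0(N-k)}$. So all but $O(\sqrt M)$ boxes satisfy

$$z_k\le z_*+o(1),\qquad z_*=\frac{a}{1+\tanh t_0}.$$

The same holds for $t\le-t_0$ by reflection, because $b<a$.

An interior box contributes $Hz_k-\Psi(z_k)\le A(z_k)$ to $h$. Any box contributes at most $2/e$, since $-x\log x\le1/e$. By (H2), $h/M\le A(z_*)+o(1)$ for $|t|\ge t_0$, and $A(a)-A(z_*)$ is bounded below by a positive constant. For large $M$, the global maximum is thus attained at a critical point in $(-t_0,t_0)$. This proves (15).

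**Step 4: the consequences.** Statements 1 and 2 follow from the Lemma and the properties of $\Phi$. For statement 3, pass to a subsequence along which $s$ converges. If its limit is zero, apply statement 1 and the strict monotonicity of $\Phi$. If its limit is positive, then $Ns\to\infty$, and the ratio tends to zero by (10) and (15). ∎

Neither the condition on $\beta-\gamma$ nor the sign of $A'$ can simply be dropped:

- If $s=0$ and $\beta\ne\gamma$, MEP selects $f=0$. But $\dot h(0)=\dot D\,[A'(z_0)M\varepsilon/2+g\log(\beta/\gamma)]\neq0$.
- If $A'(z_0)<0$, a small fixed positive drift lowers the bulk fugacity and raises $\lim h/M$. Then MKS cannot select a vanishing drift as $s\to0$ and $N\to\infty$.

### B. Taylor expansion with a uniform remainder

Put $A_1=A'(z_0)$ and $A_2=A''(z_0)$, and define

$$K=\frac{A_1(M^2+2)}3-1,\qquad W=\frac{2z_0A_2}\Gamma\Big(g+\frac{M^2+2}{12M}\Big),$$

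$$V=2K-W+2gM+1,\qquad k_M=\frac{K-W-(A_1M+4g)\mu}V .$$

Regard $h-h_0$ as a function of $(f,f_0)$ at fixed $(z_0,g,\mu)$. Part 3 of the Appendix shows that its Taylor series starts with a quadratic form $h_2$, and that

$$\partial_fh_2=\frac{z_0V}{2\Gamma}(k_Mf_0-f). \tag{22}$$

**Theorem 2.** *Assume (H1) and (H2). For large $N$ and $\lambda\le1$,*

$$f_{KS}=f_0\Big[k_M-\frac{\lambda^2}{120}+O\Big(\lambda^4+\frac{\lambda^2}M\Big)\Big]. \tag{23}$$

*The relative gap $\Delta=2(f_{EP}-f_{KS})/f_0$ satisfies*

$$\Delta=\frac{\lambda^2}{60}-\frac\kappa M+O\Big(\lambda^4+\frac1{M^2}\Big),\qquad\kappa=\frac1{2g}-3\mu-\frac{3g}{A_1}-\frac{z_0A_2}{4gA_1}. \tag{24}$$

*Proof.* Let $R(u,\lambda)$ be $h-h_0$ evaluated at $t=u/M$, $f_0=\lambda/M$ and $\varepsilon=\mu\lambda/M$, with $\gamma=2g/(1+\varepsilon)$ and $\beta=2g/(1-\varepsilon)$.

For large $M$, formulas (4), (6), (12) and (13) define $R$ analytically on the complex polydisc $|u|,|\lambda|\le2$. There the $\varphi_k$ are uniformly bounded and $D=z_0(\lambda-u)/(gM)+O(M^{-2})$. Expanding $A$ at $z_0$ and using (7),

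$$R=P_0(\lambda-u)L(u)+O(1/M),\qquad P_0=\frac{z_0A_1}{2g}.$$

Reflection of the chain gives $R(-u,-\lambda)=R(u,\lambda)$, so the remainder is even. By Cauchy's estimates on the unit polydisc, its part of degree at least four has $u$-derivative $O((|u|+|\lambda|)^3/M)$. The quadratic part of $R$ is known exactly from (22). Therefore

$$\partial_uR=\frac{z_0V}{2\Gamma M^2}(k_M\lambda-u)+P_0\,\partial_u\Big[(\lambda-u)\Big(L(u)-\frac u3\Big)\Big]+O\Big(\frac{(|u|+|\lambda|)^3}M\Big).$$

The first prefactor is $2P_0/3+O(1/M)$. By Theorem 1, a maximizer has $u=\frac\lambda2[1+O(\lambda^2+1/M)]$. Since $L(u)-u/3=-u^3/45+O(u^5)$, the middle term there equals $-P_0\lambda^3/180+O(\lambda^5+\lambda^3/M)$. Solving $\partial_uR=0$ for $u$ gives (23).

Expanding $k_M$ in $1/M$,

$$2k_M=1-\frac1M\Big(3\mu+\frac{3g}{A_1}+\frac{z_0A_2}{4gA_1}\Big)+O(M^{-2}).$$

Together with (11) and $\lambda^2/M\le\lambda^4+M^{-2}$, this gives (24). ∎

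### C. Optimal resolution

The gap (24) contains a finite-size term, which decreases with $N$, and an advective term, which increases with $N$. Their balance sets the best resolution.

**Theorem 3.** *Assume (H1), (H2), and that $|\kappa|$ is bounded away from zero. There is $N_1$ such that, as $s\to0$, any $N_*$ minimizing $|f_{EP}-f_{KS}|$ over $N\ge N_1$ behaves as follows.*

*(a) If $\kappa>0$, then*

$$N_*=\Big(\frac{60\kappa}{f_0^2}\Big)^{1/3}+O(1),\qquad\min|f_{EP}-f_{KS}|=O(s^{7/3}).$$

*Outside a bounded window around $N_*$, the sign of $f_{EP}-f_{KS}$ is that of $N-N_*$.*

*(b) If $\kappa<0$, then $f_{KS}<f_{EP}$ for all $N\ge N_1$, and*

$$N_*\sim\Big(\frac{30|\kappa|}{f_0^2}\Big)^{1/3},\qquad\min(f_{EP}-f_{KS})\sim\frac34\Big(\frac{\kappa^2}{30}\Big)^{1/3}f_0^{5/3}.$$

*Proof.* Let $U=\lambda^2/60+|\kappa|/M$. The error in (24) is $O(U^2)$. Choose $\lambda_1$ small and $N_1$ large so that it is at most $U/2$ for $\lambda\le\lambda_1$ and $N\ge N_1$.

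For $\lambda\ge\lambda_1$, Theorem 1 and the Lemma give $\Delta=1-\Phi(\lambda)+O(s+1/M)$. After enlarging $N_1$, this exceeds a positive constant for small $s$. It remains to treat $\lambda\le\lambda_1$.

(a) Put $M_*=(60\kappa/f_0^2)^{1/3}$ and $y=M/M_*$. The main term of (24) is $\kappa(y^3-1)/M$, while $U=\kappa(y^3+1)/M$.

For $y\notin[1/2,2]$, the main term has modulus at least $7U/9$. It then fixes the sign of $\Delta$, and $|\Delta|\ge U/4$ is at least of order $1/M_*$.

For $y\in[1/2,2]$, the main term is $\asymp(M-M_*)/M_*^2$ and the error is $O(M_*^{-2})$. Thus $\Delta$ has the sign of $M-M_*$ once $|M-M_*|$ exceeds a constant. The minimum of $|\Delta|$ is $O(M_*^{-2})=O(s^{4/3})$, and it is reached within $O(1)$ of $M_*$.

(b) Here $\Delta=U+O(U^2)$ and $\Delta\ge U/2>0$. With $M_*=(30|\kappa|/f_0^2)^{1/3}$ and $y=M/M_*$,

$$U=\frac{|\kappa|}{2M_*}\Big(y^2+\frac2y\Big).$$

The bracket diverges at $0$ and $\infty$ and has its only minimum, $3$, at $y=1$. Hence the minimizers satisfy $y\to1$, and $\min\Delta\sim3|\kappa|/(2M_*)$. ∎

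Both cases occur. For $w_n=1$ and $\beta=\gamma$, we have $\kappa=1/\gamma-3\gamma/(2\ell)$, which changes sign at $\gamma^2=2\ell/3$. For the model of M15 we can also treat the small resolutions.

**Theorem 4.** *In the model (2), fix $\alpha\in(0,1/2)$. For all sufficiently small $\bar s>0$, we have $f_{KS}<f_{EP}$ for every $N\ge2$. As $\bar s\to0$,*

$$\min_{N\ge2}(f_{EP}-f_{KS})\sim\frac34\Big(\frac{\kappa_\alpha^2}{30}\Big)^{1/3}\Big(\frac{\bar s}{2\alpha}\Big)^{5/3},\qquad N_*\sim\Big(\frac{120\,\alpha^2|\kappa_\alpha|}{\bar s^2}\Big)^{1/3},$$

*where*

$$\kappa_\alpha=\frac{1-3\alpha}{1-\alpha}-\frac{3(1-\alpha)}{2\log2}<0 .$$

*Proof.* Here $A_1=\ell$, $A_2=0$ and $\mu=z_0$. As $\bar s\to0$, we have $g\to\gamma/2$ and $\mu\to\alpha/\gamma$. So $\kappa\to\kappa_\alpha=-3\theta/(2\ell\gamma)$, where

$$\theta=\gamma^2+2\ell\alpha-\frac{2\ell}3=(\gamma-\ell)^2+\ell\Big(\frac43-\ell\Big)>0.$$

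Theorem 3(b) covers $N\ge N_1$. It suffices to show that, for each smaller $N$, the gap is positive and of order $\bar s$.

Since $\Psi=0$, (12) extends continuously to all $f\in[-1,1]$. At $\bar s=0$ it reads

$$\frac{h-h_0}{z_0}=M(H-\ell)-\frac{fBH}{2Q}+\frac{f(p\log p-q\log q)}{2Q}.$$

We have $fB\ge0$ and $2Q\ge f\coth u\ge1/M$. Also $H+f(p\log p-q\log q)=-2pq\log(pq)$. Hence

$$h-h_0\le Mz_0\big[\max\{H,\,-2pq\log(pq)\}-\ell\big].$$

For $f\ne0$ the right side is negative, because $H<\ell$ and $-x\log x$ increases on $[0,1/4]$. So $f=0$ is the unique global maximum. It is nondegenerate, since $V\ge2\ell-1>0$.

By continuity, the maximizers tend to $0$ with $\bar s$, and they then have all $z_k<1$. The implicit function theorem and (22) give $f_{KS}=k_Mf_0+O(\bar s^2)$, while (11) gives $f_{EP}=e_Mf_0+O(\bar s^2)$. Finally, at $\bar s=0$,

$$e_M-k_M=\frac{\theta M^2+4\alpha\gamma M+1-4\ell/3}{2\gamma MV}>0,$$

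because $\ell<3/4$. ∎

In particular, no choice of $N$ makes the gap $O(\bar s^2)$ in this model. The optimal resolution of M15 was obtained by equating second-order Taylor polynomials, with the entropy production taken at $N=\infty$. That procedure omits the $1/M$ term in (11). It also omits the term $f_0\lambda^2/120$ in (23), which is of third order in $\bar s$ but grows like $N^2$.

## V. Conclusion

In the Zero Range Process, the agreement of MEP and MKS is controlled by the product of the resolution and the disequilibrium. When this product is small and $N$ is large, both functionals reduce to multiples of $f(f_0-f)$, up to an additive constant. Both then select half the drift that would flatten the profile. When the product grows, the Kolmogorov–Sinai entropy is instead governed by $(f_0-f)L(Nf)$ near equilibrium, and the saturation of the Langevin function separates the maxima. The function $\Phi$ describing this separation does not depend on the interaction, and by (15) it also gives the MKS drift far from equilibrium. Its slow initial decrease, $1-\lambda^2/60$, is consistent with the agreement that M15 observed at moderate resolution.

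When $\kappa\neq0$, the best resolution scales like $s^{-2/3}$. Near equilibrium it therefore becomes coarser as the forcing increases, contrary to the trend suggested in M15. Whether the two drifts actually cross depends on $\kappa$, and so on the reservoirs and on the time unit used to define $h$. The function $\Phi$ and the exponent $2/3$ do not.

Our proofs use the product form of the stationary state. Whether the same crossover holds for exclusion processes, whose stationary states are correlated, remains open.

## Appendix: Computations for the Kolmogorov–Sinai entropy

### 1. Derivation of (12)

This extends to general rates the computation made in M15 for $w_n=1$. A move out of box $k$ at rate $rw_n$ contributes

$$-\langle rw_n\log(rw_n)\rangle_{z_k}=-z_k\,r\log r-r\Psi(z_k).$$

The values of $r$ are $(p,q)$ for an interior box, $(p,\gamma)$ for box $1$ and $(q,\beta)$ for box $N$. The injections contribute $-\alpha\log\alpha-\delta\log\delta$. At the two ends we use

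$$-z_1\,p\log p-z_N\,q\log q=H\,\frac{z_1+z_N}2+\frac D2(q\log q-p\log p),$$

$$p\Psi(z_1)+q\Psi(z_N)=\frac{\Psi(z_1)+\Psi(z_N)}2+\frac f2[\Psi(z_1)-\Psi(z_N)],$$

and, from (3),

$$-z_1\gamma\log\gamma-z_N\beta\log\beta=-z_0(\gamma\log\gamma+\beta\log\beta)+gD\log(\beta/\gamma).$$

Adding all contributions gives (12) and (13), with

$$h_0=MA(z_0)-\alpha\log\alpha-\delta\log\delta-z_0(\gamma\log\gamma+\beta\log\beta)-(\beta+\gamma)\Psi(z_0).$$

### 2. Proof of (21)

The substitution $z=a-se^{-y}$ and an integration by parts give

$$\frac1s\int_b^a\frac{A(a)-A(z)}{a-z}\,dz=\int_0^\infty ye^{-y}A'(a-se^{-y})\,dy .$$

For $u\le1$, this integral and $\bar A$ both equal $A'(a)+O(s+t)$, which suffices.

Let $u\ge1$, and put $F(x)=A'(a-sx)-A'(a)$. Both $F$ and $F'$ are $O(s)$ on $[0,1]$. Since $c=O(\omega)$,

$$A'(z_k)=A'(a)+F(\varphi_k)+O(\omega).$$

With $y_k=2t(N-k)$, we have $\varphi_k=1-(1-e^{-y_k})/(1-e^{-2u})$. Hence

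$$\varphi_k=e^{-y_k}+O(e^{-2u}),\qquad-t\dot\varphi_k=y_ke^{-y_k}+O(ue^{-2u}).$$

The function $ye^{-y}F(e^{-y})$ has total variation $O(s)$. Comparing its integral with the Riemann sum of mesh $2t$ on $[0,2u]$ gives

$$2t\sum\nolimits'F(\varphi_k)(-t\dot\varphi_k)=\int_0^\infty ye^{-y}F(e^{-y})\,dy+O(st+su^2e^{-2u}).$$

The total weight is

$$2t\sum\nolimits'(-t\dot\varphi_k)=t^2\dot B=u^2L'(u)-t^2L'(t).$$

It equals $1+O(t^2+u^2e^{-2u})$, and it is bounded below by a positive constant for $u\ge1$ and small $t$. Dividing, and using $su^2e^{-2u}=O(\omega)$, proves (21).

### 3. Derivation of (22)

To first order in $(f,f_0)$,

$$D=\frac{z_0(f_0-f)}\Gamma,\qquad B=\frac{M^2-1}3f,\qquad q\log q-p\log p=(\ell-1)f,\qquad\log\frac\beta\gamma=2\varepsilon .$$

At $t=0$ we have $\varphi_k=(k-1)/M$, so $\sum'(1-2\varphi_k)^2=(M^2+2)/(3M)$. Also $\Psi'(z_0)=\ell-A_1$ and $\Psi''(z_0)=-A_2$.

To second order, the three terms following $h_0$ in (12) are therefore

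$$\frac{A_1D}2\Big(M\varepsilon+\frac{M^2-1}3f\Big)+\frac{A_2D^2}2\,\frac{M^2+2}{12M},$$

$$-\frac{Mz_0f^2}2,$$

$$\frac{(A_1-1)Df}2+2g\varepsilon D+\frac{A_2gD^2}2 .$$

Their sum is

$$h_2=-\frac{Mz_0f^2}2+\frac{z_0(f_0-f)}{2\Gamma}\Big[Kf+(A_1M+4g)\mu f_0+\frac W2(f_0-f)\Big].$$

Differentiating in $f$ and using $2M\Gamma=2gM+1$ gives (22).
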